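\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supn}[1]{\lVert #1\rVert_\infty}

\title{The infinite-volume limit of the spherical model\\ via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aru and Korzhenkova that identifies the local limit of the Berlin--Kac spherical model on the torus, and the limits of all its correlations, in terms of the Gaussian free field (GFF).

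One argument covers every dimension $d\ge2$ and every temperature, the critical one included. The Fourier coefficients of the field have independent signs, and their squares are controlled by a single identity, obtained by rotating two coefficients into each other. Neither local limit theorems nor fine estimates on the Green's function of the torus are needed.

The same method also recovers their description of the large-$N$ limit of the spin $O(N)$ model.
\end{abstract}

\section{Introduction}

\subsection{Spherical model}

Fix $d\ge2$ and $\beta>0$. For $n\ge3$, write $\Lambda_n=(\Z/n\Z)^d$ for the discrete torus and $V=n^d$ for its volume. The \emph{spherical model} is the random vector $\theta\in\R^{\Lambda_n}$ with law
\[
 \nu_{n,\beta}[\dd\theta]\propto\exp\bigg(\frac\beta2\sum_{x\sim y}\theta_x\theta_y\bigg)\,\mathrm{Unif}_{\sqrt V\,\mathbb S^{V-1}}[\dd\theta],
\]
where each edge appears in the sum with both orientations. We regard $\theta$ as a periodic field on $\Z^d$.

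The model goes back to Berlin and Kac \cite{BK}, who found its free energy and its phase transition by steepest descent. Yan and Wannier \cite{YW} computed the limiting law of one spin, and Molchanov and Sudarev \cite{MS} announced a description of the limiting field. Lukkarinen \cite{Luk} treated the low-temperature phase of the complex-valued model by a coupling argument. The following theorem, which includes the critical point, is the main result of Aru and Korzhenkova \cite[Theorems 1.1 and 3.1, Corollary 3.2]{AK}. Here $G_s$ is the Green's function of $-\Delta+s$ on $\Z^d$, see \eqref{eq:green}, and $\beta_c\coloneqq G_0(0,0)\in(0,\infty]$.

\begin{theorem}[Local limit of the spherical model]\label{thm:main}
For every finite $U\subset\Z^d$, the vector $(\theta_x)_{x\in U}$ converges in law as $n\to\infty$ to $(\phi_x/\sqrt\beta)_{x\in U}$, where $\phi$ is:
\begin{enumerate}
 \item for $\beta<\beta_c$, the massive GFF on $\Z^d$ whose mass $m^2>0$ solves $G_{m^2}(0,0)=\beta$;
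 \item for $\beta=\beta_c$, the GFF on $\Z^d$;
 \item for $\beta>\beta_c$, the sum of the GFF on $\Z^d$ and the constant $\sqrt{\beta-\beta_c}\,X$, where $X$ is an independent uniform sign.
\end{enumerate}
All joint moments of $(\theta_x)_{x\in U}$ converge to those of the limit.
\end{theorem}

The proof in \cite{AK} represents $\theta$ as a GFF conditioned on its norm and evaluates the resulting ratio of densities in each regime. It uses a local limit theorem for triangular arrays at high temperature, and Gaussian concentration with density bounds at low temperature. At $\beta_c$ it compares the Green's functions of the torus and of $\Z^d$ to order $n^{2-d}$, and for $d=3$ it also determines the sign of their difference on the diagonal. More recently, Krishnan and Ray \cite[Theorem 1.2]{KR} obtained the local limit of the complex-valued model, using Fourier coordinates and the method of moments in the massless case.

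The proof given here estimates no densities or partition functions. Let $(u_p)$ be the coefficients of $\sqrt\beta\,\theta$ in a real Fourier basis, normalised so that $\sum_pu_p^2=\beta$. Their signs are independent and uniform given their moduli, so it is enough to understand the \emph{spectral measure} $\mu_n=\sum_pu_p^2\delta_p$.

Integration by parts on the sphere shows that every limit point $\mu$ of $(\mu_n)$ satisfies
\begin{equation}\label{eq:intro}
 (\eta+s)\,\mu=\lambda\qquad\text{for some }s\in\R,
\end{equation}
where $\eta$ is the symbol of $-\Delta$ and $\lambda$ is the normalised Lebesgue measure. Exactly one non-negative measure of mass $\beta$ solves this equation: the spectral measure of the GFF in the theorem, plus an atom of size $(\beta-\beta_c)_+$ at the origin. The error in the finite-volume version of \eqref{eq:intro} is $O(V^{-1/2})$, uniformly for bounded $\beta$. This is why the critical point needs no separate treatment.

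The same integration by parts shows that the atom comes from $u_0$ alone. Averaging over the signs then turns $u_0$ into the random constant and the remaining coefficients into the Gaussian field.

\subsection{Spin \texorpdfstring{$O(N)$}{O(N)} model}

In the \emph{spin $O(N)$ model}, each site carries a vector $S_x=(S_x^1,\dots,S_x^N)$ of length $\sqrt N$. The law of $S$ has density proportional to $\exp(\frac\beta2\sum_{x\sim y}S_x\cdot S_y)$ with respect to the product of the uniform measures. The second theorem of \cite{AK} also has a short proof along the lines above.

\begin{theorem}[Iterated limit of the spin $O(N)$ model]\label{thm:ON}
Fix $M\ge1$. As $N\to\infty$ with $n$ fixed, $\sqrt\beta\,(S^1,\dots,S^M)$ converges in law to $M$ independent massive GFFs on $\Lambda_n$, with the mass $m_n^2$ that gives variance $\beta$ at each site. As $n\to\infty$, each of these fields converges locally in law to the field $\phi$ of Theorem~\ref{thm:main}, with $X$ replaced by a standard normal variable.
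\end{theorem}

For $\beta\ge\beta_c$, Jiang, Hou and Li \cite{JHL} have since proved estimates that are uniform in the volume, and hence that the two limits commute. We do not pursue this. Their work also uses the Gram matrix of the spins and Ward identities, as does our Section~\ref{sec:ON}.

\subsection{Further remarks and wider context}

The ingredients of the proof are familiar from other settings. Lemma~\ref{lem:ibp} is a Ward, or Schwinger--Dyson, identity. In directional statistics such formulas appear as Stein identities for Bingham distributions \cite{FGS}. Testing an identity of this kind against its own error term, in order to obtain an approximate mean-field equation, is a device used by Chatterjee \cite{Cha}. The dichotomy in the solution of \eqref{eq:intro} is the sticking of the saddle point in \cite{BK}, which also governs rank-one spherical integrals \cite{GM}.

Gaussian limits for trigonometric sums with random signs go back to Salem and Zygmund \cite{SZ}. The sign symmetry of the spherical model is already used in \cite[Section 3.4]{AK}, following \cite{Luk}, to bound moments. Finally, deducing condensation in the zero mode from an infrared bound is the argument of Fr\"ohlich, Simon and Spencer \cite{FSS}, although here the bound is obtained without reflection positivity.

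What this note adds is the observation that the two-mode identity yields both \eqref{eq:intro} and the infrared bound, and that these two facts suffice at every temperature. The argument does not recover the Green's function estimates of \cite{AK}, which are of independent interest.

\subsection{Outline}

Section~\ref{sec:setup} introduces Fourier coordinates and solves \eqref{eq:intro}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:spher}. Section~\ref{sec:ON}, which is not needed for the main result, contains the proof of Theorem~\ref{thm:ON}.

\section{Setup and preliminaries}\label{sec:setup}

This section fixes notation and proves the one deterministic lemma that we need.

\subsection{Notation and the Gaussian free field}

Let $\B=(\R/2\pi\Z)^d$, identified with $[-\pi,\pi)^d$, and let $\Lambda_n^*=\frac{2\pi}{n}\Lambda_n\subset\B$. Let $\lambda$ and $\lambda_n$ be the uniform probability measures on $\B$ and $\Lambda_n^*$, so that $\lambda_n\to\lambda$ weakly. We write $\mu(g)=\int g\,\dd\mu$ and $\langle f,\phi\rangle=\sum_xf_x\phi_x$. The operator $-\Delta f(x)=\sum_{y:\,y\sim x}(f(x)-f(y))$ has symbol
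\[
 \eta(p)=4\sum_{i=1}^d\sin^2(p_i/2)\in[0,4d],
\]
which is even, continuous, and zero only at $p=0$. For $s\ge0$, the GFF on $\Z^d$ with mass $s$ is the centred Gaussian field with covariance
\begin{equation}\label{eq:green}
 G_s(x,y)=\int_\B\frac{\cos(p\cdot(x-y))}{\eta(p)+s}\,\lambda(\dd p).
\end{equation}
The case $s=0$ requires $d\ge3$, since $\beta_c=G_0(0,0)=\infty$ when $d=2$.

As $s$ runs through $(0,\infty)$, $G_s(0,0)$ decreases strictly and continuously from $\beta_c$ to $0$. Hence exactly one pair $(m^2,a)\in[0,\infty)^2$ satisfies
\begin{equation}\label{eq:pair}
 G_{m^2}(0,0)+a=\beta,\qquad m^2a=0.
\end{equation}
Namely, $m^2>0$ and $a=0$ if $\beta<\beta_c$, while $m^2=0$ and $a=\beta-\beta_c$ if $\beta\ge\beta_c$. In all three regimes, the field in Theorem~\ref{thm:main} is therefore
\[
 \phi_x=\psi_x+\sqrt a\,X,
\]
where $\psi$ is the GFF with mass $m^2$ and $X$ is an independent uniform sign.

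\subsection{The spherical model in Fourier coordinates}

For $p\in\B$ and $x\in\Z^d$, put $e_p(x)=\cos(p\cdot x)+\sin(p\cdot x)$. Then $-\Delta e_p=\eta(p)e_p$ and
\begin{equation}\label{eq:cas}
 e_p(x)e_q(y)=\cos(p\cdot x-q\cdot y)+\sin(p\cdot x+q\cdot y).
\end{equation}
It follows that $(V^{-1/2}e_p)_{p\in\Lambda_n^*}$ is an orthonormal basis of $\R^{\Lambda_n}$. Define $u$, $w$ and $\mu_n$ by
\[
 \sqrt\beta\,\theta=\sum_{p\in\Lambda_n^*}u_pe_p,\qquad w_p=u_p^2,\qquad\mu_n=\sum_{p\in\Lambda_n^*}w_p\delta_p.
\]
Since $\sum_{x\sim y}\theta_x\theta_y=2dV-\langle\theta,-\Delta\theta\rangle$ on $\Lambda_n$, the law of $u$ is the uniform measure on the sphere $\sum_pu_p^2=\beta$, reweighted by $e^{-H}$, where
\begin{equation}\label{eq:H}
 H=\frac V2\sum_p\eta(p)w_p.
\end{equation}
In particular, $\mu_n$ has total mass $\beta$, and the law of $u$ is invariant under changing the sign of any coordinate.

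\subsection{The limiting spectral measure}

The limit of $\mu_n$ will be
\[
 \mu_*(\dd p)\coloneqq\frac{\lambda(\dd p)}{\eta(p)+m^2}+a\,\delta_0(\dd p).
\]

\begin{lemma}[Identification of the limit]\label{lem:limit}
Let $(\rho_n)$ be non-negative measures of mass $\beta$ on $\B$, and let $(s_n)$ be a bounded real sequence. Suppose that
\[
 \rho_n\big((\eta+s_n)g\big)-\lambda_n(g)\longrightarrow0
\]
for all $g$ in a dense subset of $C(\B)$. Then $\rho_n\to\mu_*$ weakly.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that $\rho=\mu_*$ whenever $(\rho_n,s_n)\to(\rho,s)$ along a subsequence. Such a limit satisfies $(\eta+s)\rho=\lambda$ as signed measures. If $s<0$, the non-empty open set $\{\eta+s<0\}$ would have non-positive Lebesgue measure. Thus $s\ge0$. Away from the origin we may now divide by $\eta+s>0$, which gives $\rho=(\eta+s)^{-1}\lambda+\rho(\{0\})\delta_0$. At the origin we get $s\rho(\{0\})=0$. Since $\rho$ has mass $\beta$, the pair $(s,\rho(\{0\}))$ solves \eqref{eq:pair}, and so it equals $(m^2,a)$.
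\end{proof}

\section{The infinite-volume limit of the spherical model}\label{sec:spher}

We prove Theorem~\ref{thm:main} in the following slightly stronger form.

\begin{theorem}[Convergence of Laplace transforms]\label{thm:laplace}
For every finitely supported $f\colon\Z^d\to\R$,
\[
 \lim_{n\to\infty}\E\big[e^{\sqrt\beta\langle f,\theta\rangle}\big]
 =\cosh\Big(\sqrt a\sum_xf_x\Big)\exp\Big(\frac12\langle f,G_{m^2}f\rangle\Big)=\E\big[e^{\langle f,\phi\rangle}\big].
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:laplace}]
If the moment generating functions of real random variables $Y_n$ and $Y$ are finite on $\R$, and the former converge pointwise to the latter, then $Y_n\to Y$ in law \cite[Theorem 3]{Cur}. Hence $\sqrt\beta\langle f,\theta\rangle\to\langle f,\phi\rangle$ in law for every $f$ supported in $U$, and joint convergence follows by the Cram\'er--Wold device. Moreover, $\sup_n\E[e^{\pm\theta_x}]<\infty$ for each $x$. Every monomial in $(\theta_x)_{x\in U}$ is therefore bounded in $L^2$, hence uniformly integrable, so its expectation converges as well.
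\end{proof}

Theorem~\ref{thm:laplace} rests on two statements about the weights $w_p$. We realise the models for different $n$ on one probability space, for instance independently.

\begin{proposition}[Law of large numbers for the spectral measure]\label{prop:lln}
Almost surely, $\mu_n\to\mu_*$ weakly.
\end{proposition}

\begin{proposition}[Only the zero mode condenses]\label{prop:zero}
In probability, $w_0\to a$ and $\sum_{p\ne0}w_p^2\to0$.
\end{proposition}

We first deduce the theorem, and then prove the two propositions.

\subsection{Averaging over the signs}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
The function $h(p)=\sum_xf_xe_p(x)$ is continuous on $\B$ and does not depend on $n$, and $\sqrt\beta\langle f,\theta\rangle=\sum_ph(p)u_p$. Averaging over all sign changes of $u$ gives
\[
 \E\big[e^{\sqrt\beta\langle f,\theta\rangle}\big]=\E\big[e^{L_n}\big],\qquad L_n\coloneqq\sum_p\log\cosh\big(h(p)\sqrt{w_p}\big).
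\]
We have $0\le t^2/2-\log\cosh t\le t^4/12$, because the middle expression has second derivative $\tanh^2t\in[0,t^2]$. Consequently $0\le L_n\le\beta\supn h^2/2$, and
\[
 L_n=\log\cosh\big(h(0)\sqrt{w_0}\big)+\frac12\big(\mu_n(h^2)-h(0)^2w_0\big)+O\Big(\supn h^4\sum_{p\ne0}w_p^2\Big).
\]
By Propositions~\ref{prop:lln} and~\ref{prop:zero}, $L_n$ converges in probability to
\[
 \log\cosh\big(h(0)\sqrt a\big)+\frac12\int_\B\frac{h^2}{\eta+m^2}\,\dd\lambda.
\]
Here $h(0)=\sum_xf_x$. The integral equals $\langle f,G_{m^2}f\rangle$ by \eqref{eq:green} and \eqref{eq:cas}, since the sine terms are odd in $p$. Bounded convergence completes the proof.
\end{proof}

\subsection{The spectral measure}

Both propositions come from the next identity. We write $\partial_p$ for $\partial/\partial w_p$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $F=F(w)$ be smooth in a neighbourhood of the simplex $\{w\ge0,\ \sum_pw_p=\beta\}$. For all $p,q\in\Lambda_n^*$,
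\begin{equation}\label{eq:ibp}
 \E\Big[\Big(V\big(\eta(p)-\eta(q)\big)w_pw_q+w_p-w_q\Big)F\Big]=2\,\E\big[w_pw_q(\partial_pF-\partial_qF)\big].
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish if $p=q$. Otherwise, $D=u_q\,\partial/\partial u_p-u_p\,\partial/\partial u_q$ generates the rotations of the $(u_p,u_q)$-plane. These preserve the uniform measure on the sphere, so $D\Phi$ has integral zero for every smooth $\Phi$. Take $\Phi=u_pu_qFe^{-H}$. Since $D(u_pu_q)=w_q-w_p$ and $Dw_p=-Dw_q=2u_pu_q$, \eqref{eq:H} gives
\[
 e^{H}D\Phi=(w_q-w_p)F+2w_pw_q(\partial_pF-\partial_qF)-V\big(\eta(p)-\eta(q)\big)w_pw_qF.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
For $g\in C(\B)$, define the following polynomials in $w$:
\[
 s_n\coloneqq\frac{1-\mu_n(\eta)}{\beta},\qquad R_n\coloneqq\mu_n\big((\eta+s_n)g\big)-\lambda_n(g).
\]
On the simplex we have $\beta^{-1}-4d\le s_n\le\beta^{-1}$, and hence
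\[
 |\partial_pR_n|=\Big|\big(\eta(p)+s_n\big)g(p)-\frac{\eta(p)\mu_n(g)}{\beta}\Big|\le\big(\beta^{-1}+8d\big)\supn g.
\]
Also, using $\sum_qw_q=\beta$,
\begin{align*}
 &\frac1{\beta V}\sum_{p,q}g(p)\Big(V\big(\eta(p)-\eta(q)\big)w_pw_q+w_p-w_q\Big)\\
 &\qquad=\mu_n(\eta g)-\frac{\mu_n(g)\mu_n(\eta)}{\beta}+\frac{\mu_n(g)}{\beta}-\lambda_n(g)=R_n.
\end{align*}
Now take $F=R_n$ in \eqref{eq:ibp}, multiply by $g(p)/(\beta V)$, and sum over $p$ and $q$. As $\sum_{p,q}w_pw_q=\beta^2$, we obtain
\[
 \E[R_n^2]=\frac2{\beta V}\sum_{p,q}g(p)\,\E\big[w_pw_q(\partial_pR_n-\partial_qR_n)\big]\le\frac{4(1+8d\beta)\supn g^2}{n^d}.
\]
This is summable in $n$ because $d\ge2$, so $R_n\to0$ almost surely. The same then holds simultaneously for all $g$ in a countable dense subset of $C(\B)$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\subsection{The zero mode}

Weak convergence alone would allow the atom of $\mu_*$ to be shared among many small frequencies. The following bound rules this out.

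\begin{lemma}[Infrared bound]\label{lem:ir}
For every $p\in\Lambda_n^*\setminus\{0\}$, we have $\E[w_p]\le4/(V\eta(p))$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $t=w_0+w_p+\varepsilon$, so that $(\partial_p-\partial_0)t=0$. Apply \eqref{eq:ibp} with $q=0$, first to $F=1/t$ and then to $F=w_p/t$:
\begin{align*}
 V\eta(p)\,\E\Big[\frac{w_0w_p}{t}\Big]&=\E\Big[\frac{w_0-w_p}{t}\Big]\le1,\\
 \E\Big[\frac{3w_0w_p-w_p^2}{t}\Big]&=V\eta(p)\,\E\Big[\frac{w_0w_p^2}{t}\Big]\ge0.
\end{align*}
Hence $\E[w_p(w_0+w_p)/t]\le4\,\E[w_0w_p/t]\le4/(V\eta(p))$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
By Proposition~\ref{prop:lln}, almost surely $\mu_n\otimes\mu_n\to\mu_*\otimes\mu_*$ weakly. The diagonal of $\B\times\B$ is closed, and its mass under $\mu\otimes\mu$ is the sum of the squared atoms of $\mu$. The portmanteau theorem thus gives
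\[
 \limsup_{n\to\infty}\Big(w_0^2+\sum_{p\ne0}w_p^2\Big)\le a^2\qquad\text{almost surely}.
\]
Both claims will therefore follow once we show that $\E[(a-w_0)_+]\to0$.

This is trivial if $a=0$, so assume $a>0$, which forces $d\ge3$. For $\delta\in(0,\pi)$, let $B_\delta=\{|p|_\infty<\delta\}$. Then
\begin{equation}\label{eq:split}
 (a-w_0)_+\le\big(a-\mu_n(B_\delta)\big)_++\mu_n\big(B_\delta\setminus\{0\}\big).
\end{equation}
Since $B_\delta$ is open and $\mu_*(B_\delta)\ge a$, the first term on the right tends to zero almost surely, and hence in mean. For the second, note that $\eta(p)\ge16|k|_\infty^2/n^2$ when $p=2\pi k/n\in[-\pi,\pi)^d$, and that at most $C_d\,j^{d-1}$ points $k\in\Z^d$ have $|k|_\infty=j\ge1$. By Lemma~\ref{lem:ir},
\[
 \E\big[\mu_n(B_\delta\setminus\{0\})\big]\le C_d\,n^{2-d}\sum_{1\le j\le\delta n}j^{d-3}\le C_d\,\delta^{d-2}.
\]
Take expectations in \eqref{eq:split}, let $n\to\infty$, and then let $\delta\downarrow0$.
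\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The large-\texorpdfstring{$N$}{N} limit of the spin \texorpdfstring{$O(N)$}{O(N)} model}\label{sec:ON}

We prove Theorem~\ref{thm:ON}, one limit at a time. The function $s\mapsto\lambda_n(1/(\eta+s))$ decreases strictly and continuously from $\infty$ to $0$ on $(0,\infty)$, and is at most $1/s$. It therefore equals $\beta$ at a unique point $m_n^2\in(0,1/\beta]$. Let $A$ be the adjacency matrix of $\Lambda_n$. The GFF on $\Lambda_n$ with mass $m_n^2$ has covariance $K=((2d+m_n^2)I-A)^{-1}$, that is,
\begin{equation}\label{eq:K}
 K_{xy}=\int_\B\cos(p\cdot(x-y))\,\rho_n(\dd p),\qquad\rho_n\coloneqq\frac{\lambda_n}{\eta+m_n^2}.
\end{equation}
In particular, $K_{xx}=\beta$.

\subsection{The limit \texorpdfstring{$N\to\infty$}{in N} on a fixed torus}

Put $v_x=\sqrt{\beta/N}\,S_x$ and $Q_{xy}=v_x\cdot v_y$. The Gram matrix $Q$ is positive semi-definite with $Q_{xx}=\beta$, and the Gibbs weight is $\exp(\frac N2\sum_{x\sim y}Q_{xy})$.

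\begin{lemma}[Law of large numbers for the Gram matrix]\label{lem:gram}
For fixed $n$, $Q\to K$ in probability as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $T$ be the diagonal matrix with $T_{xx}=\beta^{-1}(1-N^{-1}+(AQ)_{xx})$, and set $R=(T-A)Q$. Then $R_{xx}=1-N^{-1}$.

For $x\ne y$, let $D$ be differentiation in the variable $v_x$ along the vector field $v_y-Q_{xy}v_x/\beta$. This field is tangent to the sphere $|v_x|^2=\beta$, on which it has divergence $-(N-1)Q_{xy}/\beta$. Moreover, $DQ_{xz}=Q_{yz}-Q_{xy}Q_{xz}/\beta$. The divergence theorem gives, for smooth $F$,
\[
 \E[DF]=\E\Big[\Big(\frac{N-1}{\beta}Q_{xy}-N\sum_{z:\,z\sim x}DQ_{xz}\Big)F\Big]=N\,\E[R_{xy}F].
\]
Take $F=R_{xy}$. Then $DF$ is a polynomial of fixed degree in the entries of $Q$, which lie in $[-\beta,\beta]$, and its coefficients are bounded uniformly in $N$. Hence $\E[R_{xy}^2]=O(1/N)$, and $R\to I$ in probability.

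The pair $(Q,T)$ ranges over a bounded set independent of $N$, and any subsequential limit in law satisfies $(T-A)Q=I$ almost surely. For such a limit, $Q$ is positive definite and $Q^{-1}-K^{-1}$ is diagonal, whereas $K-Q$ has zero diagonal. Therefore
\[
 0=\operatorname{Tr}\big[(Q^{-1}-K^{-1})(K-Q)\big]=\sum_j\big(\kappa_j+\kappa_j^{-1}-2\big),
\]
where $\kappa_j>0$ are the eigenvalues of $K^{-1/2}QK^{-1/2}$. This forces $\kappa_j=1$ for all $j$, so $Q=K$.
\end{proof}

To pass from $Q$ to the spins, we use the classical representation of rotation-invariant random matrices (see e.g.\ \cite{DEL}). For $N\ge V$, the $V\times N$ matrix with rows $v_x$ can be written as $Q^{1/2}O$ with $OO^{\mathsf T}=I$. Multiplying it on the right by an independent Haar orthogonal matrix preserves its law, and makes $O$ uniformly distributed and independent of $Q$. A uniform $O$ can be realised as $(WW^{\mathsf T})^{-1/2}W$, where $W$ is a $V\times N$ matrix of i.i.d.\ standard normal variables, independent of $Q$. Thus
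\[
 \sqrt\beta\,S\overset{\text{law}}{=}Q^{1/2}\big(WW^{\mathsf T}/N\big)^{-1/2}W.
\]
By Lemma~\ref{lem:gram} and the law of large numbers, the factor in front of $W$ tends to $K^{1/2}$ in probability. The first $M$ columns therefore converge in law to independent $\mathcal N(0,K)$ vectors. This is the first assertion of Theorem~\ref{thm:ON}.

\subsection{The subsequent limit \texorpdfstring{$n\to\infty$}{in n}}

The measures $\rho_n$ in \eqref{eq:K} have mass $\beta$ and satisfy $(\eta+m_n^2)\rho_n=\lambda_n$, and $(m_n^2)$ is bounded. By Lemma~\ref{lem:limit}, $\rho_n\to\mu_*$, so that
\[
 K_{xy}\xrightarrow{n\to\infty}G_{m^2}(x,y)+a\qquad\text{for all }x,y\in\Z^d.
\]
The right-hand side is the covariance of $(\psi_x+\sqrt a\,Z)_{x\in\Z^d}$, where $Z$ is a standard normal variable independent of $\psi$. All the fields involved are centred and Gaussian, so the second assertion of Theorem~\ref{thm:ON} follows. \qed

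\end{document}
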